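\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Qb{\overline{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\cO{{\mathcal O}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}
\def\Nm{{\rm N}}
\def\tr{\operatorname{tr}}
\def\cf{\emph{cf.}\ }
\def\sep{\begin{center}$\ast\ast\ast$\end{center}}

\title{On $q$-recurrences and the Skolem--Mahler--Lech theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

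\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a nonzero algebraic number which is not a root of unity. We prove the Skolem--Mahler--Lech theorem for all three-term recurrences of basic hypergeometric type with algebraic parameters. More generally, we prove the dynamical Mordell--Lang conjecture over $\Qb$ for the birational maps $(x,y)\mapsto(qx,A(x)y)$, where $A$ is a $2\times2$ matrix of degree one. In the first part $A$ has arbitrary degree and is singular on the orbit, and we reduce the conjecture to a weak non-divisibility property of the traces of its iterates. In the second part we deal with the matrices of degree one and with the generic Askey--Wilson recurrence.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We call a set of nonnegative integers \emph{eventually periodic} if it is the union of a finite set and of finitely many arithmetic progressions. By the Skolem--Mahler--Lech theorem, the zeros of a complex sequence satisfying a linear recurrence with constant coefficients form such a set. Rubel \cite{Rub} asked whether this remains true when the coefficients are polynomials in $n$. We are concerned with the $q$-version of his question, that is, with the recurrences
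\begin{equation}\label{eq:rec}
P_r(q^n)u_{n+r}+\dots+P_1(q^n)u_{n+1}+P_0(q^n)u_n=0\,,
\end{equation}
where the $P_i$ are polynomials, not all zero, and $q\neq0$ is not a root of unity. The main examples come from basic hypergeometric functions. For instance, the continuous $q$-ultraspherical polynomials are solutions of
\begin{equation}\label{eq:ultra}
(1-q^{n+2})u_{n+2}-(z+z^{-1})(1-\beta q^{n+1})u_{n+1}+(1-\beta^2q^n)u_n=0\,.
\end{equation}

Both questions are instances of the dynamical Mordell--Lang conjecture for rational maps, which predicts that the times at which an orbit visits a subvariety form an eventually periodic set (\cf \cite{BGT16,Wib}). In general this is only known up to a set of density zero (\cf \cite{Bez,Met,BGT15}). The conjecture holds for \'etale morphisms \cite{BGT10}, and the same $p$-adic method applies to recurrences which are invertible modulo a suitable prime \cite{BBY,Wib}. It also holds for the endomorphisms of the affine plane \cite{Xie}; see \cite{GmA} for recent work on the endomorphisms of $\Gm\times\mathbb A^1$. The closest result to ours is due to Ghioca and Xie \cite{GX}, who study the skew-linear maps $(x,Y)\mapsto(g(x),A(x)Y)$. They settle the case $\deg g\geq2$. When $g$ is an automorphism of the line they treat curves, whereas for $r=2$ the condition $u_n=0$ defines a surface in a threefold. Finally, if $q$ is an indeterminate one can use the degree in $q$ of the terms \cite{Gar}, a tool which is lost when $q$ is a number.

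Equation \eqref{eq:ultra} shows where the difficulty lies. Modulo almost every prime, $q$ has finite order, so that the leading coefficient vanishes periodically and the recurrence is not invertible. The asymptotics do not settle the matter either. For $q=1/2$ and $z=(3+4i)/5$, the solutions behave as $cz^n+c'z^{-n}$, and to exclude zeros one would need Diophantine information on the constant $c/c'$, which is defined by infinite series and products.

\sep

From now on $q\in\Qb^*$ is not a root of unity. We answer the question for the three-term recurrences whose coefficients are linear in $q^n$, without any restriction on their algebraic parameters (\cf \S\ref{subsec:end}):

\begin{thmintro}\label{thm:A}
Let $P_0,P_1,P_2\in\Qb[x]$ have degree at most one, and not be all zero. If a complex sequence $(u_n)$ satisfies
$$
P_2(q^n)u_{n+2}+P_1(q^n)u_{n+1}+P_0(q^n)u_n=0
$$
for all large $n$, then $\{n:u_n=0\}$ is eventually periodic.
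\end{thmintro}

This covers all the solutions of \eqref{eq:ultra}, as well as the solutions of Heine's $q$-hypergeometric equation restricted to a $q$-spiral through an algebraic point. It is a consequence of a statement about birational maps. A matrix $A\in M_2(\Qb[x])$ with $\det A\neq0$ defines a de Jonqui\`eres transformation
$$
f_A:\Gm\times\P^1\dashrightarrow\Gm\times\P^1,\qquad (x,y)\longmapsto(qx,A(x)y)\,.
$$

\begin{thmintro}\label{thm:B}
Suppose that the entries of $A$ have degree at most one. For any algebraic point $P$ whose forward orbit under $f_A$ is well defined, and any curve $C\subset\Gm\times\P^1$ defined over $\Qb$, the set $\{n:f_A^n(P)\in C\}$ is eventually periodic.
\end{thmintro}

The first part of the text deals with matrices of any degree such that $\det A(1)=0$. Let
$$
A_m(x)=A(q^{m-1}x)\cdots A(qx)A(x)\,,\qquad \tau_m=\tr A_m(1)\,.
$$
Modulo $q^m-1$, the matrix $A_m$ is a $q$-analog of the $p$-curvature (\cf \cite{DV}). For $E\geq1$, let $\delta_E(m)$ be the logarithmic norm of the denominator of $\tau_m^E/(q^m-1)$. We prove (\cf Theorem \ref{thm:criterion}):

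\begin{thmintro}\label{thm:C}
Suppose that $\det A(1)=0$ and that there are integers $d,r\geq1$ such that, for every $E$ and every sufficiently large prime $p$,
$$
\lim_{s\to\infty}\delta_E(dp^{rs})/s^2=+\infty\,.
$$
Then the conclusion of Theorem \ref{thm:B} holds for the points $P$ lying over $q^\Z$.
\end{thmintro}

Notice that the hypothesis only asks $\delta_E(m)$ to exceed $(\log m)^2$, while the logarithmic norm of $q^m-1$ is of the order of $m$.

The proof goes as follows. Suppose that an orbit meets a non-periodic curve infinitely often. At one prime $p$, we obtain a gap principle in the style of \cite{BGKT}: along a subsequence, two return times $n<n'$ are congruent modulo $p^{\lfloor cn\rfloor}$. Such a statement is normally used to show that the return times are sparse. Here we use the modulus $m$ that it provides to reach \emph{other} primes, namely the divisors of $q^m-1$, modulo which the times $n$ and $n'$ look alike. We deduce that $q^m-1$ divides $b_n\tau_m^E$, where $b_n$ is a nonzero number of logarithmic height $O(n^2)$. Since $m$ is exponential in $n$, this contradicts the hypothesis.

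In the second part we verify the hypothesis when $\tau_m$ is congruent to a suitable power sum, using Levin's bound for greatest common divisors \cite{Lev}. This gives the main case of Theorem \ref{thm:B}. It also applies in higher degree (\cf \S\ref{subsec:AW}):

\begin{corintro}\label{cor:D}
Let $a_1,a_2,a_3,a_4,z\in\Qb^*$. Suppose that for each $i=2,3,4$ the three numbers $q$, $a_1a_i$ and $a_1a_2a_3a_4$ are multiplicatively independent. Then the zero set of any solution of the Askey--Wilson recurrence, with parameters $a_1,\dots,a_4$ and argument $(z+z^{-1})/2$, is eventually periodic.
\end{corintro}

\sep

We do not settle the question for all the recurrences \eqref{eq:rec}. Two limitations should be pointed out:
\begin{trivlist}
\item 1. For a general $2\times2$ matrix of degree at least two, the trace $\tau_m$ depends on accessory parameters, and we do not know how to verify the hypothesis of Theorem \ref{thm:C}. In higher order, the dominant subspace at a prime need not be a line, and our argument does not apply.
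\item 2. The coefficients are assumed to be algebraic, and the proofs give no bound for the largest sporadic zero.
\end{trivlist}

\numberwithin{equation}{section}

\section*{Part I. Return times and traces: systems of any degree}
\addcontentsline{toc}{section}{Part I. Return times and traces: systems of any degree}

In this part $A\in M_2(\Qb[x])$ and $\det A\neq0$. In \S\ref{sec:orbits} we fix the terminology and recall the classical case of good reduction. In \S\ref{sec:criterion} we prove Theorem \ref{thm:C}.

\medskip\noindent{\bf Notation.}
The letter $K$ denotes a number field containing the data, and $S$ a finite set of places of $K$. The set $S$ contains the archimedean places, the primes above $2$ and the ramified primes, and is so large that $q\in\cO_S^*$ and $A\in M_2(\cO_S[x])$. Both $K$ and $S$ are enlarged whenever necessary. For a nonzero ideal $\mathfrak a$ of $\cO_S$ we write $\Nm\mathfrak a=\#(\cO_S/\mathfrak a)$. With the normalization of the product formula, $\Nm(a)=\prod_{v\in S}|a|_v$ for $a\in\cO_S\smallsetminus\{0\}$. For a prime $\gp$, we denote by $v_\gp$ the valuation, by $\cO_\gp$ the completed local ring, and by $\cO_\gp\langle t\rangle$ the ring of power series whose coefficients tend to $0$, with the Gauss norm. By Strassmann's theorem, a nonzero element of $\cO_\gp\langle t\rangle$ has finitely many zeros in $\cO_\gp$.

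\section{Orbits and curves}\label{sec:orbits}

\subsection{The Mordell--Lang property}

\begin{defn}
An \emph{orbit} of $A$ is a sequence $(y_n)_{n\geq n_0}$ in $\P^1(\Qb)$ such that $\det A(q^n)\neq0$ and $y_{n+1}=A(q^n)y_n$ for all $n\geq n_0$. We say that $A$ has the \emph{Mordell--Lang property} if, for every orbit and every curve $C\subset\Gm\times\P^1$ over $\Qb$, the set
$$
Z=\{n\geq n_0:(q^n,y_n)\in C\}
$$
is eventually periodic.
\end{defn}

We may always suppose that $C$ is irreducible and is not a fiber of the first projection. It is then given by an equation $H(x;Y)=0$, where $H\in\cO_S[x,Y_1,Y_2]$ is homogeneous of degree $D\geq1$ in $Y$. We say that $C$ is \emph{periodic} if it is its own strict transform under some iterate $f_A^m$.

\begin{rmk}\label{rmk:periodic}
We will use three elementary facts.
\begin{trivlist}
\item 1. If $C$ is periodic, then $Z$ is eventually periodic. Indeed $f_A^m$ is an isomorphism near the fiber over $q^n$ for all large $n$.
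\item 2. If $C$ contains $(q^n,y'_n)$ for some orbit $(y'_n)$ and for all large $n$ in a class modulo $m$, then $C$ is periodic. Indeed $C$ and its strict transform under $f_A^m$ have infinitely many common points.
\item 3. The Mordell--Lang property is unchanged if we replace $A(x)$ by $A(q^ex)$, with $e\in\Z$, or by a polynomial matrix of the form $g(x)T(qx)^{-1}A(x)T(x)$, with $g\in\Qb(x)^*$ and $T\in GL_2(\Qb(x))$. Indeed only finitely many fibers are affected by the zeros and poles of $g$ and $T$.
\end{trivlist}
\end{rmk}

\subsection{Good reduction}

The following lemma is the classical method of Skolem (\cf \cite{BGT10,BBY}).

\begin{lemma}\label{lemma:good}
If there is a prime $\gp\notin S$ such that $\det A(q^n)$ is a $\gp$-adic unit for all $n\in\Z$, then $A$ has the Mordell--Lang property.
\end{lemma}

\begin{proof}
After an extension of $K$, the orbit and the curve are defined over $K$. Let $p$ be the residue characteristic. The sequence $A(q^n)\bmod p^2$ is periodic with values in a finite group. Hence there is $m\geq1$ such that $q^m\equiv1\bmod p^4$ and $A_m(q^j)\equiv I\bmod p^2$ for all $j$.

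Fix $j\geq n_0$ and set $x=q^j(1+p^2s)$. In the coordinates $(s,Y)$, the polynomial map $(x,Y)\mapsto(q^mx,A_m(x)Y)$ is congruent to the identity modulo $p^2$. By \cite[Theorem 1]{Poo}, the $k$-th iterate of such a map, evaluated at an integral point, is given by elements of $\cO_\gp\langle k\rangle$. So there is $F\in\cO_\gp\langle t\rangle$ such that $km+j\in Z$ if and only if $F(k)=0$. We conclude by Strassmann's theorem.
\end{proof}

\section{Systems with a singular point on the spiral}\label{sec:criterion}

\subsection{Main result}

We now suppose that $\det A(1)=0$, so that Lemma \ref{lemma:good} never applies. For $E\geq1$ we set
$$
\delta_E(m)=\sum_{\gp\notin S}\max\big\{0,\;v_\gp(q^m-1)-E\,v_\gp(\tau_m)\big\}\log\Nm\gp\,,
$$
with the convention $v_\gp(0)=+\infty$.

\begin{thm}\label{thm:criterion}
If $\det A(1)=0$ and Assumption \ref{ass} below holds, then $A$ has the Mordell--Lang property.
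\end{thm}

\begin{assumption}\label{ass}
There are integers $d,r\geq1$ with the following property. For every $E\geq1$ there is $p_0$ such that, for every prime $p\geq p_0$, we have $\delta_E(dp^{rs})/s^2\to+\infty$ as $s\to\infty$.
\end{assumption}

\begin{rmk}\label{rmk:S}
For a fixed prime $\gp$ we have $v_\gp(q^m-1)=O(\log m)$. So a finite set of primes contributes $O(s)$ to $\delta_E(dp^{rs})$. In particular the assumption does not depend on $S$. Nor does it depend on $K$, since a finite extension multiplies $\delta_E$ by its degree.
\end{rmk}

The assumption implies $A(1)\neq0$, so that $A(1)$ has rank one. Let $W_1\in K^2$ span its image, and set $W_{n+1}=A(q^n)W_n$ for $n\geq1$. We take $S$ so large that the coordinates of $W_1$ lie in $\cO_S$ and generate the unit ideal. The image of $A_n(1)$ is spanned by $W_n$.

In the rest of this section we fix an orbit and a curve $C=\{H=0\}$, both defined over $K$. \emph{We suppose that $C$ is not periodic and that $Z$ is infinite}, and we look for a contradiction. We set
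$$
b_n=H(q^n;W_n)\in\cO_S\,.
$$
At each $v\in S$ the norm of $A(q^k)$ is at most exponential in $k$. Therefore
\begin{equation}\label{eq:height}
\log\Nm(b_n)=O(n^2)\qquad\hbox{whenever $b_n\neq0$.}
\end{equation}

\subsection{Hyperbolic primes}

\begin{defn}
A pair $(\gp,m)$, with $\gp\notin S$ and $m\geq1$, is \emph{hyperbolic} if $v_\gp(q^m-1)>2v_\gp(\tau_m)$.
\end{defn}

We allow $\gp$ to divide $\tau_m$, since we have no control on the multiplicities of the prime factors of $q^m-1$.

\begin{prop}\label{prop:local}
Let $(\gp,m)$ be hyperbolic and let $p$ be the residue characteristic of $\gp$.
\begin{enumerate}
\item We have $b_n\neq0$ for all large $n$.
\item There are $c>0$ and an infinite subset $Z'\subset Z$ such that $p^{\lfloor cn\rfloor}$ divides $n'-n$ for all $n<n'$ in $Z'$.
\item If $1\leq j\leq m$ and infinitely many elements of $Z$ are congruent to $j$ modulo $m$, then
$$
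v_\gp(b_j)\geq v_\gp(q^m-1)-(D+2)\,v_\gp(\tau_m)\,.
$$
\end{enumerate}
\end{prop}

The proof relies on an analytic splitting, of the same kind as Dwork's unit root decomposition. Let $|\cdot|$ be the $\gp$-adic absolute value, and let
$$
\tau=\tau_m\,,\qquad\rho=|q^m-1|/|\tau|^2<1\,.
$$
Since $|\tau|\leq1$, we have $|q^m-1|\leq\rho$. As $\gp$ is odd and unramified, $q^{mt}$ belongs to $1+(q^m-1)\cO_\gp\langle t\rangle$. Hence $M(t)=A_m(q^{mt})$ has entries in $\cO_\gp\langle t\rangle$, and $\|M(t)-M(0)\|\leq|q^m-1|$. The matrix $M(0)$ has rank one and trace $\tau\neq0$. Let $e_+$ and $e_-$ be primitive vectors of $\cO_\gp^2$ spanning its image and its kernel respectively. In particular $M(0)e_+=\tau e_+$.

\begin{lemma}\label{lemma:split}
There are $\phi,\psi,\lambda_+,\lambda_-\in\cO_\gp\langle t\rangle$, with $\|\phi\|,\|\psi\|\leq\rho$, such that the vectors $U=e_++\phi e_-$ and $V=\psi e_++e_-$ satisfy
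$$
M(t)U(t)=\lambda_+(t)U(t+1)\,,\qquad M(t)V(t)=\lambda_-(t)V(t+1)\,.
$$
Moreover $|\lambda_+(k)|=|\tau|$ and $|\lambda_-(k)|\leq\rho|\tau|$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Let $Q$ be the matrix with columns $e_+,e_-$. Since these vectors are primitive, $M(0)Y=\theta\det(Y,e_-)\,e_+$ for some $\theta\in\cO_\gp$. Then $\tau=\theta\det Q$, so that $\|Q^{-1}\|\leq|\tau|^{-1}$. It follows that
$$
\tau^{-1}Q^{-1}M(t)Q=\begin{pmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix},
\qquad \|g_{11}-1\|,\ \|g_{12}\|,\ \|g_{21}\|,\ \|g_{22}\|\leq\rho\,.
$$
We have to solve the equations
$$
\phi(t+1)=\frac{g_{21}(t)+g_{22}(t)\phi(t)}{g_{11}(t)+g_{12}(t)\phi(t)}\,,\qquad
\psi(t)=\frac{g_{22}(t)\psi(t+1)-g_{12}(t)}{g_{11}(t)-g_{21}(t)\psi(t+1)}\,.
$$
The shift $t\mapsto t+1$ is an isometry of $\cO_\gp\langle t\rangle$ and the denominators are units. So each equation is a fixed point problem for a map sending $\cO_\gp\langle t\rangle$ into the ball of radius $\rho$, with Lipschitz constant $\|g_{11}g_{22}-g_{12}g_{21}\|\leq\rho$. This gives $\phi$ and $\psi$. We take $\lambda_+=\tau(g_{11}+g_{12}\phi)$ and $\lambda_-=\tau(g_{21}\psi+g_{22})$.
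\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $1\leq j\leq m$ we set
$$
U_j(t)=A_j(q^{mt})U(t)\,,\quad V_j(t)=A_j(q^{mt})V(t)\,,\quad F_j(t)=H\big(q^{mt+j};U_j(t)\big)\,.
$$

Let $k\geq0$. The vector $U_j(k)$ is nonzero, since $A_{m-j}(q^{km+j})$ sends it to $\lambda_+(k)U(k+1)$. Furthermore
$$
A_{km+j}(1)U(0)=\lambda_+(0)\cdots\lambda_+(k-1)\,U_j(k)\,.
$$
Hence $U_j(k)$ is a nonzero multiple of $W_{km+j}$. In particular the $W_n$ are nonzero and define an orbit for large $n$, and $b_{km+j}=0$ if and only if $F_j(k)=0$. Since $C$ is not periodic, Remark \ref{rmk:periodic} shows that no $F_j$ is identically zero. Assertion 1 follows from Strassmann's theorem.

We now consider the given orbit. Choose $k_0$ with $k_0m\geq n_0$, and represent $y_{k_0m}$ by a vector $\alpha U(k_0)+\beta V(k_0)$. Suppose that $\alpha=0$. Then $y_{km+j}$ is represented by $V_j(k)$ for all $k\geq k_0$. As $Z$ is infinite, one of the series $H(q^{mt+j};V_j(t))$ has infinitely many zeros, hence vanishes identically. This makes $C$ periodic, which is excluded.

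Therefore $\alpha\neq0$. By Lemma \ref{lemma:split}, the point $y_{km+j}$ is represented by $U_j(k)+\varepsilon_kV_j(k)$, with $|\varepsilon_k|=O(\rho^k)$. Since $H$ has integral coefficients, we obtain
\begin{equation}\label{eq:small}
|F_j(k)|=O(\rho^k)\qquad\hbox{for $km+j\in Z$.}
\end{equation}

To prove assertion 2, choose $j$ and an increasing sequence $(k_i)$ such that $n_i=k_im+j$ belongs to $Z$ and $k_i$ converges to some $\xi\in\Z_p$. By \eqref{eq:small} we have $F_j(\xi)=0$. Let $\nu$ be the order of this zero, which is finite. Then $|F_j(t)|\gg|t-\xi|^\nu$ near $\xi$, and therefore $|k_i-\xi|=O(\rho^{k_i/\nu})$. Consequently $|n_{i'}-n_i|=O(\rho^{k_i/\nu})$, uniformly for $i'>i$. It is enough to discard finitely many $n_i$.

To prove assertion 3, write $A(1)e_+=\kappa W_1$. We have $\kappa\in\cO_\gp$ because $W_1$ is primitive. Then $A_j(1)e_+=\kappa W_j$ for all $j\geq1$. For $j=m$ this reads $\tau e_+=\kappa W_m$, whence $|\kappa|\geq|\tau|$. On the other hand $\|U_j(t)-\kappa W_j\|\leq\rho$ and $\|q^{mt+j}-q^j\|\leq\rho$, so that
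$$
|F_j(k)-\kappa^Db_j|\leq\rho\qquad\hbox{for all $k\in\Z$.}
$$
By hypothesis and \eqref{eq:small}, there are integers $k$ for which $|F_j(k)|\leq\rho$. Hence $|\kappa^Db_j|\leq\rho$, and $|b_j|\leq|q^m-1|\,|\tau|^{-D-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $E=D+2$, and let $d$, $r$, $p_0$ be given by Assumption \ref{ass}. We may suppose that $p_0>d$. By the assumption and Remark \ref{rmk:S}, the primes of residue characteristic less than $p_0$ cannot account for all the values of $\delta_E$. So there is a hyperbolic pair whose residue characteristic $p$ is at least $p_0$.

We apply assertions 1 and 2 of Proposition \ref{prop:local} to this pair. After shrinking $Z'$, all its elements are congruent modulo $d$, and $b_n\neq0$ for $n\in Z'$. For a large $n\in Z'$ we set
$$
s=\lfloor cn/r\rfloor\,,\qquad m=dp^{rs}\,.
$$
Then $m\geq n$, and all the elements $n'>n$ of $Z'$ are congruent to $n$ modulo $m$.

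Let $\gq$ be any prime giving a nonzero contribution to $\delta_E(m)$. The pair $(\gq,m)$ is hyperbolic, and assertion 3 applies to it with $j=n$:
$$
v_\gq(b_n)\geq v_\gq(q^m-1)-E\,v_\gq(\tau_m)\,.
$$
Summing over $\gq$ and using \eqref{eq:height}, we find
$$
\delta_E(dp^{rs})\leq\log\Nm(b_n)=O(n^2)=O(s^2)\,.
$$
This holds for infinitely many $s$, contrary to Assumption \ref{ass}. Therefore either $Z$ is finite or $C$ is periodic. In both cases $Z$ is eventually periodic. \qed

\section*{Part II. Basic hypergeometric systems}
\addcontentsline{toc}{section}{Part II. Basic hypergeometric systems}

In \S\ref{sec:power} we verify Assumption \ref{ass} when the traces are explicit, and we deduce Corollary \ref{cor:D}. In \S\ref{sec:pencil} we go through all the matrices of degree one. The Diophantine estimates that we use are recalled in Appendix \ref{app:dioph}. Appendix \ref{app:avoid} contains a lemma on exponential congruences.

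\medskip\noindent{\bf Notation.}
We denote by $\Phi_m$ the $m$-th cyclotomic polynomial and we set $(a;q)_n=(1-a)\cdots(1-aq^{n-1})$.

Given finitely many nonzero algebraic numbers, there are an even integer $N$ and multiplicatively independent algebraic numbers $\gamma_1,\dots,\gamma_\ell$ such that $q=\gamma_1^N$ and each of the given numbers has the form
\begin{equation}\label{eq:coord}
\zeta^a\gamma_1^b\gamma_2^{e_2}\cdots\gamma_\ell^{e_\ell}\,,\qquad\zeta=e^{2\pi i/N}\,,\quad a,b,e_2,\dots,e_\ell\in\Z\,.
\end{equation}
To see this, choose logarithms of $q$ and of the given numbers. Complete $2\pi i$ and $\log q$ to a basis of the $\Q$-vector space spanned by $2\pi i$ and these logarithms, using the logarithms themselves, and take for $N$ an even common denominator. We suppose that $\zeta$ and the $\gamma_i$ belong to $\cO_S^*$, and we write $\gamma^k=(\gamma_1^k,\dots,\gamma_\ell^k)$.

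\section{Traces which are power sums}\label{sec:power}

\subsection{A sufficient condition}

\begin{prop}\label{prop:power}
Let $F\in\cO_S[X_1^{\pm1},\dots,X_\ell^{\pm1}]$, let $\eta\in K$ be a root of unity, and let $d$ be the order of $\eta^N$. Suppose that $F(\eta,X_2,\dots,X_\ell)\neq0$ and that
$$
\tau_{dk}\equiv F(\gamma^k)\pmod{\Phi_{dk}(q)}
$$
for all positive $k\equiv1\bmod N$. Then Assumption \ref{ass} holds.
\end{prop}

\begin{proof}
Let $r$ be the order of $(\Z/N\Z)^*$, let $p$ be a prime not dividing $dN$, and let $k=p^{rs}$ with $s\geq1$. Then $k\equiv1\bmod N$. The number $g_k=\gamma_1^k-\eta$ divides $q^k-\eta^N$, hence it divides
$$
\Phi_d(q^k)=\Phi_{dk}(q)\,\Phi_d(q^{k/p})\,.
$$
For $\gp\notin S$, let $u$, $u'$ and $w$ be the valuations of $g_k$, $\Phi_d(q^{k/p})$ and $F(\gamma^k)$ respectively. The valuations of $\Phi_{dk}(q)$ and of $q^{dk}-1$ are at least $u-u'$. We claim that
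$$
\max\big\{0,\;v_\gp(q^{dk}-1)-E\,v_\gp(\tau_{dk})\big\}\geq u-u'-E\min(u,w)\,.
$$
If $w\geq u-u'$, the right hand side is not positive. If $w<u-u'$, the congruence gives $v_\gp(\tau_{dk})=w=\min(u,w)$, and the claim follows. Summing over $\gp$ we obtain
$$
\delta_E(dk)\geq\log\Nm(g_k)-\log\Nm\big(\Phi_d(q^{k/p})\big)-E\log\Nm\big(g_k,F(\gamma^k)\big)\,,
$$
where the last norm is that of the ideal generated by the two numbers.

By \eqref{eq:baker}, the first term is at least $c_1k$ for large $k$. The second is at most $c_2k/p$. The positive constants $c_1$ and $c_2$ do not depend on $p$. After multiplication by a monomial, $F$ is a polynomial coprime to $X_1-\eta$, so the third term is $o(k)$ by Corollary \ref{cor:gcd}. Hence $\delta_E(dk)\geq c_1k/3$ for $p>2c_2/c_1$ and $s$ large, which is more than we need.
\end{proof}

\subsection{Application to the Askey--Wilson recurrence}\label{subsec:AW}

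Let $e=a_1a_2a_3a_4$. The Askey--Wilson recurrence is (\cf \cite[\S14.1]{KLS})
$$
\alpha_nu_{n+1}=\omega_nu_n-\beta_nu_{n-1}\,,\qquad \omega_n=z+z^{-1}-a_1-a_1^{-1}+\alpha_n+\beta_n\,,
$$
where
$$
\alpha_n=\frac{(1-eq^{n-1})\prod_{i=2}^4(1-a_1a_iq^n)}{a_1(1-eq^{2n-1})(1-eq^{2n})}\,,\qquad
\beta_n=\frac{a_1(1-q^n)\prod_{2\leq i<j\leq4}(1-a_ia_jq^{n-1})}{(1-eq^{2n-2})(1-eq^{2n-1})}\,.
$$
Its solution with $p_0=1$ and $p_{-1}=0$ is
$$
p_n=\sum_{k=0}^n\frac{(q^{-n};q)_k(eq^{n-1};q)_k(a_1z;q)_k(a_1/z;q)_k}{(q;q)_k\prod_{i=2}^4(a_1a_i;q)_k}\,q^k\,.
$$

\begin{proof}[Proof of Corollary \ref{cor:D}]
Under our hypothesis all the $\alpha_n$ and $\beta_n$ are defined, and $\alpha_n\neq0$. Let $\Delta(x)=(1-ex^2/q^2)(1-ex^2/q)(1-ex^2)$. There is a polynomial matrix $A$, with $\det A\neq0$, such that
$$
A(q^n)=\Delta(q^n)\begin{pmatrix}\omega_n&-\beta_n\\ \alpha_n&0\end{pmatrix}.
$$
It sends $(u_n,u_{n-1})$ to $\Delta(q^n)\alpha_n\,(u_{n+1},u_n)$. Since $\beta_0=0$, the second column of $A(1)$ is zero. Hence $\det A(1)=0$ and $\tau_m=p_m\prod_{n=0}^{m-1}\Delta(q^n)\alpha_n$. Explicitly,
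\begin{multline*}
a_1^m\tau_m=(e/q;q)_m\,(e/q^2;q^2)_m\\
\times\sum_{k=0}^m\frac{(q^{-m};q)_k}{(q;q)_k}\,q^k\,(eq^{m-1};q)_k(a_1z;q)_k(a_1/z;q)_k\prod_{i=2}^4(a_1a_iq^k;q)_{m-k}\,.
\end{multline*}
The quotient $(q^{-m};q)_k/(q;q)_k$ is a Gaussian binomial coefficient, up to a sign and a power of $q$. Modulo $\Phi_m(q)$ it vanishes for $0<k<m$, and it equals $-1$ for $k=m$. Moreover $(a;q)_m\equiv1-a^m$, and $(a;q^2)_m\equiv1-a^m$ when $m$ is odd. As in the study of these polynomials at roots of unity \cite{SZ}, only two terms survive. For odd $m$ we get, modulo $\Phi_m(q)$,
$$
a_1^m\tau_m\equiv(1-e^m)^2\Big[\prod_{i=2}^4\big(1-(a_1a_i)^m\big)-(1-e^m)\big(1-(a_1z)^m\big)\big(1-(a_1/z)^m\big)\Big]\,.
$$

We write the $a_i$ and $z$ in the form \eqref{eq:coord}. For $m\equiv1\bmod N$, the congruence above takes the form $\tau_m\equiv F(\gamma^m)$. We take $\eta=1$ and $d=1$. When $X_1=1$, the numbers $e^m$ and $(a_1a_i)^m$ are replaced by monomials $\hat e$ and $\hat a_i$ in $X_2,\dots,X_\ell$. By hypothesis, for each $i$ the exponents of $\hat e$ and $\hat a_i$ are linearly independent. So $1-\hat e\neq0$, and there is a point of the torus at which $\hat e=1$ and $\hat a_i\neq1$ for $i=2,3,4$. The bracket does not vanish at this point. Hence $F(1,X_2,\dots,X_\ell)\neq0$, and $A$ has the Mordell--Lang property by Proposition \ref{prop:power} and Theorem \ref{thm:criterion}.

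A solution which has infinitely many zeros, and is not eventually zero, is eventually proportional to an algebraic one. It therefore defines an orbit, and we conclude by taking the curve $Y_1=0$.
\end{proof}

\section{Systems of degree one}\label{sec:pencil}

In this section $A(x)=B_0-xB_1$, with $B_0,B_1\in M_2(\Qb)$ and $\det A\neq0$.

\begin{defn}
We say that $A$ is \emph{resonant} if the nonzero eigenvalues of $B_0$ and those of $B_1$ have the same images in $\Qb^*/q^\Z$, counted with multiplicities.
\end{defn}

\subsection{The non-resonant case}

The following computation is the one behind Chambers' formula for Harper's equation \cite{Cha}.

\begin{lemma}\label{lemma:chambers}
We have $\tau_m\equiv\tr B_0^m-\tr B_1^m\pmod{\Phi_m(q)}$.
\end{lemma}

\begin{proof}
Both sides are polynomials with integer coefficients in $q$ and in the entries of $B_0$ and $B_1$. Since $\Phi_m$ is monic, it is enough to prove the equality when $q$ is a primitive $m$-th root of unity. In that case $\tr A_m(x)$ is invariant under $x\mapsto qx$, by cyclicity of the trace, and has degree at most $m$. So only its two extreme terms remain. They are $\tr B_0^m$ and $(-1)^mq^{m(m-1)/2}x^m\tr B_1^m=-x^m\tr B_1^m$.
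\end{proof}

\begin{prop}\label{prop:nonres}
If $\det A(1)=0$ and $A$ is not resonant, then $A$ has the Mordell--Lang property.
\end{prop}

\begin{proof}
We write the nonzero eigenvalues in the form \eqref{eq:coord}, and we set $\mathbf e=(e_2,\dots,e_\ell)$ and $X'=(X_2,\dots,X_\ell)$. Two of them are congruent modulo $q^\Z$ if and only if they have the same $\mathbf e$ and the same pair $(a,b)\in(\Z/N\Z)^2$.

Let $c,d$ be coprime integers with $d\geq1$, and let $\eta=e^{2\pi ic/(dN)}$, so that $\eta^N$ has order $d$. By Lemma \ref{lemma:chambers}, the congruence of Proposition \ref{prop:power} holds with
$$
F=\sum\pm\,\zeta^{ad}X_1^{bd}X'^{\,d\mathbf e}\,,\qquad\hbox{and}\qquad F(\eta,X')=\sum\pm\,\zeta^{ad+bc}X'^{\,d\mathbf e}\,.
$$
Here the sums run over the nonzero eigenvalues, with the sign $+$ for $B_0$ and $-$ for $B_1$. In view of Proposition \ref{prop:power} and Theorem \ref{thm:criterion}, it is enough to find $(c,d)$ such that $F(\eta,X')\neq0$.

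Suppose that there is no such pair. Fix a value of $\mathbf e$ which occurs. Let $(a_i,b_i)_{1\leq i\leq\nu}$ and $(a'_j,b'_j)_{1\leq j\leq\nu'}$ be the corresponding pairs for the two matrices, labelled so that $\nu'\leq\nu\leq2$. Then
\begin{equation}\label{eq:char}
\sum_{i=1}^\nu\zeta^{a_id+b_ic}=\sum_{j=1}^{\nu'}\zeta^{a'_jd+b'_jc}
\end{equation}
for all coprime $c,d$ with $d\geq1$. By complex conjugation and periodicity, \eqref{eq:char} holds for all coprime $c,d\in\Z$. This property is preserved if we translate all the pairs by the same vector, or transform them by the same element of $SL_2(\Z)$. Since $\nu\leq2$, we may therefore suppose that all the $a_i$ are zero.

For $(c,d)=(0,1)$, the left hand side of \eqref{eq:char} is $\nu$. This forces $\nu'=\nu$ and $a'_j=0$ for all $j$. Now we take $d=1$ and let $c$ vary. By linear independence of characters, the $b_i$ and the $b'_j$ coincide up to order. This holds for every $\mathbf e$, so $A$ is resonant, contrary to the hypothesis.
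\end{proof}

\subsection{The resonant case}

\begin{prop}\label{prop:res}
If $\det A(1)=0$ and $A$ is resonant, then $A$ has the Mordell--Lang property.
\end{prop}

We first reduce the system to an affine equation. The argument is a form of the classical reducibility criterion for the basic hypergeometric equation (\cf \cite{Roq}).

\begin{lemma}\label{lemma:affine}
Under the hypotheses of Proposition \ref{prop:res}, a rational change of the fiber coordinate brings $f_A$ to the form $(x,z)\mapsto(qx,uz+s(x))$, where $u\in\Qb^*$ and $s\in\Qb(x)$ has no finite pole other than $1$.
\end{lemma}

\begin{proof}
The matrices $B_0$ and $B_1$ have the same number of nonzero eigenvalues. If both were singular, $\det A$ would be a nonzero multiple of $x$, which does not vanish at $1$. So both are invertible. Let $\lambda_1,\lambda_2$ and $\mu_1,\mu_2$ be their eigenvalues, with $\mu_i/\lambda_i\in q^\Z$. Then
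$$
\det A(x)=\lambda_1\lambda_2(1-x)(1-\beta x)\,,\qquad\beta=\frac{\mu_1\mu_2}{\lambda_1\lambda_2}\in q^\Z\,.
$$
The powers of $q$ given by $\mu_1/\lambda_1$ and $\mu_2/(\lambda_2\beta)$ are inverse to each other. Hence, for $(\lambda,\mu,\alpha)$ equal to $(\lambda_1,\mu_1,1)$ or to $(\lambda_2,\mu_2,\beta)$, we have $\mu=\lambda\alpha q^n$ with $n\geq0$, and $\det A(1/\alpha)=0$.

Consider the linear map
$$
Y(x)\longmapsto R(x)=A(x)Y(x)-\lambda(1-\alpha x)Y(qx)
$$
from the polynomial vectors of degree at most $n$ to those of degree at most $n+1$. These spaces have dimensions $2n+2$ and $2n+4$. Let $l_0,l_\infty,l_1$ be nonzero row vectors such that
$$
l_0(B_0-\lambda)=l_\infty(B_1-\mu)=l_1A(1/\alpha)=0\,.
$$
The image is annihilated by the three linear forms $l_0R(0)$, $l_\infty R_{n+1}$ and $l_1R(1/\alpha)$, where $R_{n+1}$ is the coefficient of $x^{n+1}$. If these forms are independent, the map has a nonzero kernel. If they are dependent, then $n=0$ and $l_0,l_\infty,l_1$ are proportional, so that the line $\ker l_0$ is stable under $B_0$ and $B_1$.

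In both cases there is a polynomial vector $Y$, with coprime coordinates, such that $A(x)Y(x)=d_1(x)Y(qx)$ for some $d_1$. The factor $d_1$ is a polynomial, and it has degree one because $B_1$ is invertible. Let $T\in SL_2(\Qb[x])$ have $Y$ as its first column. Then $T(qx)^{-1}A(x)T(x)$ is an upper triangular polynomial matrix, with diagonal entries $d_1$ and $d_2=\det A/d_1$.

The polynomials $d_1$ and $d_2$ are linear and have their roots in $q^\Z$. So $d_1/d_2=u\,h(qx)/h(x)$, where $u$ is a constant and $h$ is a rational function whose finite zeros and poles lie in $q^\Z$. Dividing the affine coordinate of the fiber by $h(x)$, we reach the form $z\mapsto uz+s(x)$, with all the finite poles of $s$ in $q^\Z$.

Finally, the change $z\mapsto z+G(x)$ adds $G(qx)-uG(x)$ to $s$. If $g$ is the polar part of $s$ at $q^j$, the choices $G(x)=g(x)/u$ and $G(x)=-g(x/q)$ move it to $q^{j-1}$ and to $q^{j+1}$ respectively. In this way all the poles can be moved to $1$.
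\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
By Remark \ref{rmk:periodic} we may work with the map of Lemma \ref{lemma:affine}. If $s$ is a polynomial, Lemma \ref{lemma:good} applies. Otherwise $s=s_0(x)/(x-1)^\nu$, where $\nu\geq1$ and $s_0$ is a polynomial with $s_0(1)\neq0$.

The orbit $z=\infty$ lies on an invariant curve and causes no difficulty. Any other orbit is given, for some $n_0\geq1$, by
$$
z_n=u^{n-n_0}z_{n_0}+\sum_{k=n_0}^{n-1}u^{n-1-k}s(q^k)\,.
$$
We enlarge $S$ so that $z_{n_0}$ and $s_0$ are $S$-integral and $u$, $s_0(1)$, $q-1$ are $S$-units. Let $n\geq2n_0$, let $l$ be a prime number with $n/2\leq l<n$, and let $\gp\notin S$ divide $q^l-1$. Then $q$ has order $l$ modulo $\gp$, and $l$ is the only multiple of $l$ in $[n_0,n)$. So exactly one term of the sum is not $\gp$-integral, and $v_\gp(z_n)=-\nu\,v_\gp(q^l-1)$.

The denominator of $z_n$ is therefore divisible by the product of the pairwise coprime numbers $q^l-1$. The number of these primes $l$ tends to infinity with $n$. By \eqref{eq:baker}, the logarithmic height satisfies $h(z_n)/n\to+\infty$. On the other hand, if $(q^n,z_n)$ lies on a fixed curve, then for large $n$ the number $z_n$ is a root of a nonzero polynomial of bounded degree and logarithmic height $O(n)$, so that $h(z_n)=O(n)$. Hence the orbit meets every curve in finitely many points.
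\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{subsec:end}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Rescaling $x$ preserves the degree of $A$, so we may suppose that $P$ lies over $1$. We have to prove that $A$ has the Mordell--Lang property.

Suppose that $\det A$ has a root in $q^\Z$. By Remark \ref{rmk:periodic} we may take this root to be $1$, and we conclude by Proposition \ref{prop:nonres} or Proposition \ref{prop:res}.

Otherwise $\det A$ has at most two nonzero roots, none of which is in $q^\Z$. By Lemma \ref{lemma:avoid}, there are infinitely many primes modulo which none of these roots is a power of $q$. Lemma \ref{lemma:good} applies to all but finitely many of these primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $P_0$ or $P_2$ is the zero polynomial, the recurrence has order at most one, and the sequence is eventually zero or eventually nonzero. Otherwise the matrix
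$$
A=\begin{pmatrix}0&P_2\\-P_0&-P_1\end{pmatrix}
$$
has nonzero determinant, and $A(q^n)$ sends $(u_n,u_{n+1})$ to $P_2(q^n)(u_{n+1},u_{n+2})$. We may suppose that the sequence has infinitely many zeros and is not eventually zero. Then the points $(u_n:u_{n+1})$ are well defined and algebraic for large $n$, since infinitely many of them equal $(0:1)$. They form an orbit, and we apply Theorem \ref{thm:B} to the curve $Y_1=0$.
\end{proof}

\appendix

\section{Two Diophantine estimates}\label{app:dioph}

Let $\gamma\in\cO_S^*$ not be a root of unity, and let $\eta\in K$ be a root of unity. For every place $v$ there is a constant $c$ such that $|\gamma^k-\eta|_v\geq k^{-c}\max(1,|\gamma|_v)^k$ for all large $k$. This is elementary unless $v$ is archimedean and $|\gamma|_v=1$, in which case it follows from Baker's theorem \cite[Theorem 3.1]{Bak}. By Kronecker's theorem $|\gamma|_v>1$ for some $v\in S$. Taking the product over $S$, we find $c_1>0$ such that
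\begin{equation}\label{eq:baker}
\log\Nm(\gamma^k-\eta)\geq c_1k\qquad\hbox{for all large $k$.}
\end{equation}

The second estimate is a consequence of the Subspace Theorem. It was proved by Levin \cite{Lev}, after Bugeaud, Corvaja and Zannier \cite{BCZ,CZ}. We use the formulation given in the introduction of \cite{LW}.

\begin{thm}
Let $F,G\in\cO_S[X_1,\dots,X_\ell]$ be coprime over $K$, and let $\varepsilon>0$. There is a finite union $V$ of translates of proper algebraic subgroups of $\Gm^\ell$ such that
$$
\log\Nm\big(F(u),G(u)\big)<\varepsilon\max_ih(u_i)
$$
for all $u=(u_1,\dots,u_\ell)\in(\cO_S^*)^\ell\smallsetminus V$.
\end{thm}

If $\gamma_1,\dots,\gamma_\ell$ are multiplicatively independent, a translate of a proper algebraic subgroup contains at most one of the points $\gamma^k$. Therefore:

\begin{cor}\label{cor:gcd}
For $F,G$ as above and multiplicatively independent $S$-units $\gamma_1,\dots,\gamma_\ell$, we have $\log\Nm\big(F(\gamma^k),G(\gamma^k)\big)=o(k)$ as $k\to\infty$.
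\end{cor}

\section{Primes avoiding two points}\label{app:avoid}

The next lemma belongs to Schinzel's theory of exponential congruences \cite{Sch}. We include a proof of the form that we need.

\begin{lemma}\label{lemma:avoid}
Let $\alpha_1,\alpha_2\in K^*\smallsetminus q^\Z$, possibly equal. In some finite extension of $K$ there are infinitely many primes modulo which neither $\alpha_1$ nor $\alpha_2$ is a power of $q$.
\end{lemma}

\begin{proof}
Let $\mu_M$ be the group of $M$-th roots of unity and $\mu_\infty$ the union of these groups. Let $\Gamma$ be the group of the elements of $K(\mu_\infty)^*$ having a positive power in $\langle q,\alpha_1,\alpha_2\rangle$. The group $\Gamma\cap K^*$ consists of $S$-units for some $S$, so it is finitely generated.

Let $w$ be the number of roots of unity in $K$. Schinzel's theorem on abelian binomials \cite[Theorem 2]{Sch} implies that, if $X^n-a$ has an abelian splitting field over $K$, then $a^w$ is an $n$-th power in $K$. Hence $\Gamma^w\subset\mu_\infty(\Gamma\cap K^*)$, and $\Gamma/\mu_\infty$ is finitely generated. Replacing $K$ by a finite extension inside $K(\mu_\infty)$, we may suppose that $\Gamma=\mu_\infty\Gamma_0$, where $\Gamma_0=\Gamma\cap K^*$.

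Since $\Gamma_0/q^\Z$ is finitely generated, there is an even integer $M$ such that $\alpha_1,\alpha_2\notin q^\Z\Gamma_0^M$. We may also require that $K\cap\Q(\mu_\infty)\subset\Q(\mu_M)$. The only roots of unity in $K(\mu_M)$ are then those of $\mu_M$.

Let $L=K(\mu_M,q^{1/M})$, and suppose that $\alpha_i$ is an $M$-th power in $L$. By Kummer theory $\alpha_i=q^ky^M$, with $k\in\Z$ and $y\in K(\mu_M)$. Then $y\in\Gamma$, so that $y=\eta y_0$ with $y_0\in\Gamma_0$ and $\eta\in\mu_M$. This gives $\alpha_i\in q^\Z\Gamma_0^M$, which is excluded.

Therefore the stabilizers of $\alpha_1^{1/M}$ and $\alpha_2^{1/M}$ are proper subgroups of the Galois group of $L(\alpha_1^{1/M},\alpha_2^{1/M})/L$. A group is never the union of two proper subgroups, so some element $\sigma$ moves both roots. By Chebotarev's theorem, infinitely many primes of $L$ have Frobenius element $\sigma$. Modulo all but finitely many of them, $q$ is an $M$-th power while $\alpha_1$ and $\alpha_2$ are not.
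\end{proof}

\end{document}
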